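\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,mathtools,hyperref}

\DeclareMathOperator{\lat}{Lat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ca}{\mathcal{C}_\alpha}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cp}{\overline{\C_+}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
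\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Invariant subspaces of Cesàro-Hardy operators]{Cesàro-Hardy operators on $L^p[0,1]$: invariant subspaces, monomial spaces and fine spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $1<p<\infty$, the closed invariant subspaces of the Cesàro-Hardy operator on $L^p[0,1]$ are exactly the limits of finite-dimensional spaces of monomials. This answers a question of Agler and McCarthy. The same description holds for the operator $\Ca$ of order $\alpha$ if and only if a quotient of Gamma functions is injective on a closed half-plane. When $p\geq2$ or $\alpha$ is real, this condition is $|\alpha-1|\leq1$, and whether or not it holds, every invariant subspace of $\Ca$ is a limit of finite-dimensional ones. For each $p<2$ the last assertion fails for some complex $\alpha$. We also complete the description of the fine spectra of $\Ca$ and its dual.
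\end{abstract}

\maketitle

\section{Introduction}

The operator theory of the Cesàro-Hardy operator
\[
\CC f(s)=\frac1s\int_0^s f(u)\,du,\quad s\in(0,1),
\]
goes back to A. Brown, P. R. Halmos and A. L. Shields \cite{BHS}. They showed that $I-\CC$ on $L^2[0,1]$ is unitarily equivalent to the backward shift. G. Leibowitz \cite{Lei} later found the spectrum of $\CC$ on $L^p[0,1]$. Recently, L. Abadías, A. Mahillo and P. J. Miana \cite{AMM} studied, for $\re\alpha>0$, the operators
\[
\Ca f(s)=\frac{\alpha}{s^\alpha}\int_0^s(s-u)^{\alpha-1}f(u)\,du=\alpha\int_0^\infty(1-e^{-t})^{\alpha-1}T(t)f(s)\,dt,
\]
where $T(t)f(s)=e^{-t}f(e^{-t}s)$. Thus $\CC_1=\CC$. Let $1<p\leq\infty$, and let $q$ be the conjugate exponent. In \cite[Theorems 5.3 and 5.4]{AMM} the fine spectra of $\Ca$ on $L^p[0,1]$ and of the dual operator $\Ca^*$ on $L^q[0,1]$ are expressed through the function
\begin{equation}\label{eq:symbol}
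\varphi_\alpha(z)=\frac{\Gamma(\alpha+1)\Gamma(z+\frac1q)}{\Gamma(\alpha+z+\frac1q)},\quad \re z\geq0.
\end{equation}
Two sets are left undetermined there: the approximate point spectrum of $\Ca^*$, and the residual spectrum of $\Ca$ on $L^\infty[0,1]$. The invariant subspaces are described in \cite[Theorem 7.7]{AMM}, but only for $p=2$ and $\alpha=1$.

That description rests on a theorem of J. Agler and J. E. McCarthy. The \emph{limit} of a sequence $(E_n)$ of subspaces of a Banach space is the closed subspace
\[
\{f:\dist(f,E_n)\to0\}.
\]
A \emph{finite monomial space} in $L^p[0,1]$ is the span of a finite, possibly empty, set of monomials $s^\lambda\in L^p[0,1]$. A \emph{monomial space} is a limit of finite monomial spaces. By \cite[Theorem 1.4]{AM}, the closed invariant subspaces of $\CC$ on $L^2[0,1]$ are the monomial spaces. The case $p\neq2$ is posed as an open question in \cite[Section 8]{AM}.

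This question is an instance of the problem of approximate spectral synthesis, raised by N. K. Nikolski \cite{Nik}: is every invariant subspace a limit of finite-dimensional ones? For the backward shift on $H^2$ the answer is positive by the work of R. G. Douglas, H. S. Shapiro and A. L. Shields \cite{DSS}. S. Shimorin \cite{Shi} settled the Bergman space. Very recently, Z. Lin, Y. Lu and C. Zu \cite{LLZ} treated radial weighted Bergman spaces and, as an application, logarithmic Hardy operators on $L^2[0,1]$. All these results concern Hilbert spaces. For $p\neq2$ no Beurling theorem is available, and shifts can have very complicated lattices, see \cite{AB}. What is known on $L^p[0,1]$ is that $\CC$ and the semigroup $(T(t))_{t\geq0}$ have the same invariant subspaces, by the cogenerator argument in \cite[Section 6]{BGRS}.

We prove the following statements for $1<p<\infty$ and $\re\alpha>0$.
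\begin{enumerate}[(a)]
\item The closed invariant subspaces of $\CC$ on $L^p[0,1]$ are exactly the monomial spaces (Theorem \ref{th:main}).
\item The same is true for $\Ca$ if and only if $\varphi_\alpha$ is injective on the closed right half-plane. If $p\geq2$ or $\alpha$ is real, this happens exactly when $|\alpha-1|\leq1$ (Theorem \ref{th:order}).
\item If $p\geq2$ or $\alpha$ is real, the closed invariant subspaces of $\Ca$ are exactly the limits of its finite-dimensional invariant subspaces. For each $p<2$ this fails for some non-real $\alpha$ (Theorem \ref{th:synthesis}).
\end{enumerate}
In addition, Theorem \ref{th:fine} identifies the two missing spectral sets and all the generalized eigenspaces.

The main step is to turn approximate solutions of a convolution equation on a half-line into exact solutions which are exponential polynomials. Errors are removed one product at a time, in the spirit of S. Brown's technique \cite{Bro}. A perturbation by a far translate also appears in \cite{LLZ}, in a Hilbert space setting. For $p>2$ we average Riesz products against a finitely supported measure. We take this device from N. Lev and A. Olevskii \cite{LO}, who trace it to Piatetski-Shapiro, Kaufman and Kahane. The link between univalence and generators comes from D. J. Newman, J. T. Schwartz and H. S. Shapiro \cite{NSS} and, for $p=2$, from D. Sarason \cite{Sar}. The disc $|\alpha-1|\leq1$ is familiar from the univalence of power functions \cite{Roy}.

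Section \ref{sec:model} passes to a translation model and studies $\varphi_\alpha$, and Section \ref{sec:fine} deals with the fine spectra. Section \ref{sec:riesz} constructs the trigonometric polynomials that are used in Section \ref{sec:equations} to solve convolution equations. Section \ref{sec:algebra} examines the algebra generated by $\Ca$. The results on invariant subspaces are proved in Section \ref{sec:lattice}.

We end the introduction with some notation. Throughout, $1/p+1/q=1$, $\C_+$ is the open right half-plane, and $\lat$ denotes the lattice of closed invariant subspaces. As in \cite{AMM}, $\sigma_{ap}$ is the approximate point spectrum, and $\sigma_r(K)$ is the set of $\lambda$ for which $\lambda-K$ has non-dense range. We write
\[
\tau_tg(x)=g(x-t),\quad \partial=\frac d{dx},\quad \hat f(\xi)=\int_\R f(x)e^{-ix\xi}\,dx,\quad \LL f(z)=\int_0^\infty f(x)e^{-zx}\,dx .
\]
The Schwartz class is $\cS$. Functions on a half-line are extended by zero when they are convolved, and $u\equiv v$ means that $u=v$ on $\R_-$. We put $e_z(x)=e^{zx}$ for $x\leq0$, and $\mathsf e(x)=e^{-x}$ for $x>0$. The space $\cE$ of \emph{exponential polynomials} is the span of the functions $x^je_z$ with $j\geq0$ and $z\in\C_+$. Finally, $\|\Phi\|_{A_r}$ is the $\ell^r$ norm of the Fourier coefficients of a function $\Phi$ on $\T^n$.

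\section{The translation model and its symbol}\label{sec:model}

In this section $1<p\leq\infty$ and $\re\alpha>0$. The map $Jf(x)=e^{x/p}f(e^x)$ is an isometry from $L^p[0,1]$ onto $L^p(\R_-)$. It sends $s^\lambda$ to $e_{\lambda+1/p}$, and $JT(t)J^{-1}=e^{-t/q}\tau_t$.

The Banach algebra $\cA=\C\delta_0+L^1(\R_+)$ acts on $L^p(\R_-)$ by convolution followed by restriction to $\R_-$. Recall that $\mu\in\cA$ is invertible if and only if $\LL\mu$ has no zeros on $\Cp\cup\{\infty\}$. The operator $K_\alpha=J\Ca J^{-1}$ is convolution by
\[
k_\alpha(t)=\alpha(1-e^{-t})^{\alpha-1}e^{-t/q},\quad t>0.
\]
We have $\LL k_\alpha=\varphi_\alpha$ and $K_\alpha e_z=\varphi_\alpha(z)e_z$. We pair $f\in L^q(\R_+)$ with $g\in L^p(\R_-)$ by $\langle f,g\rangle=(f*g)(0)$. Then $\langle f,\tau_tg\rangle=(f*g)(-t)$, and $\Ca^*$ becomes convolution by $k_\alpha$ on $L^q(\R_+)$.

With $\psi=\Gamma'/\Gamma$, we can write
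\[
\varphi_\alpha=\Gamma(\alpha+1)e^{-\alpha\Theta_\alpha},\qquad \Theta_\alpha(z)=\int_0^1\psi(z+\tfrac1q+s\alpha)\,ds,\quad \re z>-\tfrac1q .
\]
Put $b_\alpha=\frac1q+\frac{\alpha-1}2$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\Theta_\alpha(z)=\log(z+b_\alpha)+O(|z|^{-2}),\qquad \Theta_\alpha'(z)=z^{-1}+O(|z|^{-2}),
\end{equation}
as $z\to\infty$ in $\Cp$, locally uniformly in $\alpha$. Note also that $\im(2\pi i/\alpha)=2\pi\re\alpha/|\alpha|^2$ is greater than, equal to, or less than $\pi$ according as $|\alpha-1|$ is less than, equal to, or greater than $1$.

\begin{lemma}\label{lem:symbol}
The symbol has the following properties.
\begin{enumerate}[(i)]
\item $\varphi_\alpha'$ has no zeros on $\Cp$, and $|\varphi'_\alpha(z)|\asymp(1+|z|)^{-1-\re\alpha}$ there.
\item If $p\geq2$, or if $\alpha$ is real and $\alpha\geq1$, then $\re\Theta_\alpha'>0$ on $\Cp$.
\item If $|\alpha-1|\leq1$, and either $p\geq2$ or $\alpha$ is real, then $\varphi_\alpha$ is injective on $\Cp$.
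\item If $|\alpha-1|>1$, then $\varphi_\alpha$ is not injective on $\C_+$, and $\varphi_\alpha(\C_+)$ contains a punctured neighbourhood of $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A holomorphic function on a convex set is injective if the real or the imaginary part of its derivative has a constant strict sign. In the open first quadrant, $\psi'(w)=\sum_{n\geq0}(w+n)^{-2}$ has negative imaginary part, and $\im\psi(w)>0$. Moreover, $\psi$ is increasing on $(0,\infty)$. By symmetry, $\psi$ is injective on $\C_+$. For real $\alpha$, the same argument shows that $\Theta_\alpha$ is injective.

Write $w=z+1/q$. Then $\alpha\Theta_\alpha'(z)=\psi(w+\alpha)-\psi(w)\neq0$, and (i) follows from \eqref{eq:stirling}.

The reflection formula gives $\im\psi(\frac12+iy)=\frac\pi2\tanh\pi y$ and $\re\psi'(\frac12+iy)=\frac{\pi^2}2\cosh^{-2}\pi y$. By the maximum principle for bounded harmonic functions, $|\im\psi|<\pi/2$ and $\re\psi'>0$ on $\re w\geq1/2$. If $p\geq2$, then $1/q\geq1/2$, so $\re\Theta_\alpha'>0$ and $|\im\Theta_\alpha|<\pi/2$ on $\Cp$. For real $\alpha\geq1$ we use $\alpha\Theta_\alpha'(z)=1/w+\int_1^\alpha\psi'(w+s)\,ds$. This proves (ii).

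In both cases of (iii), $\Theta_\alpha$ is injective on $\Cp$. So it suffices to see that two of its values cannot differ by a non-zero integer multiple of $2\pi i/\alpha$. For $p\geq2$ this follows from $|\im\Theta_\alpha|<\pi/2$. For $0<\alpha\leq2$ it follows from
\[
|\im\alpha\Theta_\alpha(z)|\leq\Big|\im\int_0^2\psi(w+s)\,ds\Big|=|\arg w+\arg(w+1)|<\pi .
\]

For (iv), choose $\beta<\pi/2$ with $2\beta>\im(2\pi i/\alpha)$. By \eqref{eq:stirling} and Rouché's theorem, $\Theta_\alpha(\C_+)$ contains a half-strip $\{\re\zeta>C,\ |\im\zeta|\leq\beta\}$. This half-strip contains two points that differ by $2\pi i/\alpha$. Moreover, every $\zeta$ with $\re(\alpha\zeta)$ large is congruent modulo $2\pi i/\alpha$ to one of its points.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $1<p<2$. There is $\alpha$ with $|\alpha-1|<1$ such that $\varphi_\alpha$ is injective on $\C_+$ but not on $\Cp$.
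\end{lemma}
\begin{proof}
Let $\mathcal U$ be the set of $\alpha$ in the disc $|\alpha-1|<1$ for which $\varphi_\alpha$ is injective on $\Cp$. It contains $1$.

The set $\mathcal U$ is open. Otherwise there are $\alpha_n\to\alpha\in\mathcal U$ and $z_n\neq w_n$ in $\Cp$ with $\varphi_{\alpha_n}(z_n)=\varphi_{\alpha_n}(w_n)$. Along a subsequence, either both $z_n$ and $w_n$ converge, or both tend to infinity. In the first case the two limits coincide and are a zero of $\varphi'_\alpha$, which is impossible. In the second case, \eqref{eq:stirling} and $\im(2\pi i/\alpha)>\pi$ force $\Theta_{\alpha_n}(z_n)=\Theta_{\alpha_n}(w_n)$ for large $n$. Then $z_n/w_n\to1$, and \eqref{eq:stirling} gives $0=(z_n-w_n)z_n^{-1}(1+o(1))$, again a contradiction.

The set $\mathcal U$ is not the whole disc. Indeed, take $\alpha$ with $|\alpha-1|=1$ and $0<\re\alpha<1-2/q$. Then $\re b_\alpha<0$ and $2\pi i/\alpha=c+\pi i$ with $c\in\R$. For large $y$, the point $z_1=-iy-b_\alpha\in\C_+$ satisfies
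\[
\Theta_\alpha(z_1)+2\pi i/\alpha=\log(ie^cy)+O(y^{-2}).
\]
By Rouché's theorem, $\Theta_\alpha$ takes this value in the disc with centre $ie^cy-b_\alpha$ and radius $|\re b_\alpha|/2$. Hence $\varphi_\alpha$ is not injective on $\C_+$. By Hurwitz's theorem the same holds for all nearby $\alpha$.

Therefore $\mathcal U$ has a boundary point in the open disc. This point is not in $\mathcal U$, and its symbol is injective on $\C_+$ by Hurwitz's theorem.
\end{proof}

\section{The fine spectra of the Cesàro-Hardy operators}\label{sec:fine}

The results of this section only require the classical Wiener-Hopf factorization \cite{Kre}. We include the short argument, since it is needed again later.

\begin{lemma}\label{lem:kernel}
Let $\mu=c\delta_0+k\in\cA$, where $c\neq0$ and $e^{\e t}k\in L^1(\R_+)$ for some $\e>0$. Then $\LL\mu$ has finitely many zeros $z_1,\dots,z_d$ in $\Cp$, listed with multiplicity. A function $g\in L^p(\R_-)$ satisfies $\mu*g\equiv0$ if and only if $\prod_l(\partial-z_l)g=0$ on $\R_-$.
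\end{lemma}
\begin{proof}
The function $\LL\mu$ is holomorphic on $\re z>-\e$ and tends to $c$ at infinity, so the zeros in $\Cp$ are finite in number. The quotient $\LL\mu(z)/(z-z_1)$ is the Laplace transform of $-\int_t^\infty e^{z_1(t-s)}k(s)\,ds$, which decays exponentially. By induction, $\LL\mu(z)\prod_l\frac{z+1}{z-z_l}$ is the transform of an element of $\cA$, and this element is invertible. So $\mu*g\equiv0$ implies that $g$ is annihilated by the convolution product of the measures $\delta_0-(z_l+1)\mathsf e$. Applying $(1+\partial)^d$ gives the differential equation. The converse follows from $\mu*(x^je_z)\equiv\frac{d^j}{dz^j}(\LL\mu(z)e_z)$.
\end{proof}

\begin{theorem}\label{th:fine}
Let $1<p\leq\infty$, $\re\alpha>0$ and $\Sigma=\varphi_\alpha(i\R)\cup\{0\}$.
\begin{enumerate}[(i)]
\item For $\lambda\in\C$ and $n\geq1$, a basis of $\ker(\lambda-\Ca)^n$ in $L^p[0,1]$ is given by the functions $s^{z-1/p}\log^js$ with $z\in\C_+$, $\varphi_\alpha(z)=\lambda$ and $0\leq j<n$. If $p=\infty$, one must add the functions $s^z$ with $z\in i\R$ and $\varphi_\alpha(z)=\lambda$.
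\item On $L^q[0,1]$, $\sigma_{ap}(\Ca^*)=\Sigma$.
\item On $L^\infty[0,1]$, $\sigma_r(\Ca)=\Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
The operator $\Ca$ is injective by \cite[Theorem 5.4]{AMM}, which settles (i) for $\lambda=0$. For $\lambda\neq0$, apply Lemma \ref{lem:kernel} to $(\lambda\delta_0-k_\alpha)^{*n}$. The zeros of $\lambda-\varphi_\alpha$ are simple by Lemma \ref{lem:symbol}(i).

If $\lambda\notin\Sigma$, then $\lambda\delta_0-k_\alpha$ is invertible in $\C\delta_0+L^1(\R)$ by Wiener's lemma. Hence $\lambda-\Ca^*$ is bounded below. The normalized functions $e^{iyx}\chi_{[0,R]}(x)$, $R\to\infty$, are approximate eigenvectors for $\varphi_\alpha(iy)$. Since $\sigma_{ap}$ is closed, (ii) follows.

Let $p=\infty$. By (ii) and duality, $\lambda-\Ca$ is onto for $\lambda\notin\Sigma$. The range of $K_\alpha$ consists of continuous functions, so it is not dense. Finally, take the limit of $R^{-1}\int_{-R}^0e^{-iyx}g(x)\,dx$ along an ultrafilter with $R\to\infty$. This defines a non-zero bounded functional which annihilates the range of $\varphi_\alpha(iy)-K_\alpha$.
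\end{proof}

\section{Trigonometric polynomials and Riesz products}\label{sec:riesz}

From now on $1<p<\infty$. In this section we construct, for $p\neq2$, a polynomial of bounded $A_q$ norm which is very large on the support of a function close to $1$ in $A_p$.

For $p>2$ we use the following functions on $\T^n$, where $x\in\R$:
\[
X=(2n)^{-1/q}\sum_{j=1}^n2\cos\theta_j,\qquad \Pi_x=\prod_{j=1}^n\big(1+2x(2n)^{-1/p}\cos\theta_j\big).
\]
The product $\Pi_x$ has $2^j\binom nj$ frequencies with exactly $j$ non-zero coordinates, each with coefficient $x^j(2n)^{-j/p}$. Therefore, for any finite sum,
\begin{equation}\label{eq:moments}
\Big\|\sum_ld_l\Pi_{x_l}\Big\|_{A_p}^p\leq\sum_{j\geq0}\frac1{j!}\Big|\sum_ld_lx_l^j\Big|^p .
\end{equation}

\begin{lemma}\label{lem:riesz}
Let $p>2$, $m\geq1$ and $x\in\R$. As $n\to\infty$:
\begin{enumerate}[(i)]
\item $\|X^m\|_{A_q}\to(m!)^{1/p}$;
\item $\|e^{i\xi X}\Pi_x-e^{i\xi x}\Pi_x\|_{A_p}$ tends to $0$ for each $\xi\in\R$, and it is bounded uniformly in $\xi$ and in large $n$.
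\end{enumerate}
\end{lemma}
\begin{proof}
(i) The polynomial $(\sum_j2\cos\theta_j)^m$ has $2^m\binom nm$ frequencies with $m$ non-zero coordinates, each with coefficient $m!$. For $d<m$ it has $O(n^d)$ frequencies with $d$ non-zero coordinates. Their coefficients are $O(n^{(m-d)/2})$, because every other variable that occurs in a contributing term occurs at least twice. Since $q<2$, we have $d+q(m-d)/2<m$. Hence $\|X^m\|_{A_q}^q\to(m!)^{q-1}$.

(ii) Put $a=x(2n)^{-1/p}$, $\tau=\xi(2n)^{-1/q}$, $u=1+2a\cos\theta$ and $v=e^{2i\tau\cos\theta}u$. Then $\Pi_x=u^{\otimes n}$ and $e^{i\xi X}\Pi_x=v^{\otimes n}$. Let $n$ be so large that $|a|\leq1/2$. Then $u\geq0$, so $|\hat v(j)|\leq1$ for all $j$, while $\sum_j|\hat v(j)|^2=1+2a^2$. By convexity, $\|v\|_{A_p}^p\leq1+(2a^2)^{p/2}=1+O(1/n)$, uniformly in $\xi$. This proves the bound.

Now fix $\xi$. Since $\tau^2=o(1/n)$, we have $\hat v(0)=1+i\xi x/n+o(1/n)$, and so $\hat v(0)^n\to e^{i\xi x}$. Write $u=1+u_0$ and $v/\hat v(0)=1+v_0$, where $u_0$ and $v_0$ have mean zero. Then $\|v_0-u_0\|_{A_1}=O(n^{-1/q})$, so that $n\|v_0-u_0\|_{A_p}^p\to0$. Also, $M=\max(\|u_0\|_{A_p},\|v_0\|_{A_p})$ satisfies $nM^p=O(1)$. Grouping frequencies by their supports and telescoping, we get
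\begin{align*}
\|(1+v_0)^{\otimes n}-(1+u_0)^{\otimes n}\|_{A_p}^p&=\sum_{j=1}^n\binom nj\|v_0^{\otimes j}-u_0^{\otimes j}\|_{A_p}^p\\
&\leq n\|v_0-u_0\|_{A_p}^p\sum_{j\geq1}\frac{j^p}{j!}(nM^p)^{j-1}\longrightarrow0.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:poly}
Let $p\neq2$. There is a constant $C_p$ with the following property. For each $0<\delta<1$ there are $n\geq1$, a trigonometric polynomial $P$ on $\T^n$ and $\rho\in C^\infty(\T^n)$ such that:
\begin{enumerate}[(i)]
\item $\|P\|_{A_q}\leq C_p$, and $|P|\geq1/\delta$ on $\supp\rho$;
\item $\|1-\rho\|_{A_p}\leq\delta$;
\item $\|\rho P^{-k}\|_{A_p}\leq C_p\delta^{k-1}$ for all $k\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
First let $p<2$. We take $n=1$ and $\rho=1$. For $R\geq1$, consider $e^{\pm iR\theta^2}$ on $[-\pi,\pi]$. Its $j$-th Fourier coefficient is $O(R^{-1/2})$ by van der Corput's lemma. It is $O(R/j^2)$ for $|j|\geq4\pi R$, by an integration by parts. Hence $\|e^{\pm iR\theta^2}\|_{A_r}\leq CR^{1/r-1/2}$ for $1\leq r<\infty$.

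Put $\gamma=\frac1p-\frac12=\frac12-\frac1q$ and $P_0=R^\gamma e^{iR\theta^2}$. Then $\|P_0\|_{A_q}\leq C$ and $\|P_0^{-k}\|_{A_p}\leq Ck^\gamma R^{-(k-1)\gamma}$. Since $P_0^{\pm1}\in A_1$, there is a trigonometric polynomial $P=P_0(1+h)$ with $\|h\|_{A_1}\leq1/2$. It satisfies
\[
\|P\|_{A_q}\leq2C,\qquad |P|\geq R^\gamma/2,\qquad \|P^{-k}\|_{A_p}\leq2^k\|P_0^{-k}\|_{A_p}\leq2C(4R^{-\gamma})^{k-1}.
\]
It suffices to take $R^\gamma\geq4/\delta$.

Now let $p>2$. Choose $m$ with $2^{-m/p}\leq\delta$, and put $c=(m!)^{1/p}$. Then choose $R$ with $cR^{-m}\leq\delta$. The function
\[
y(z)=\big((j!)^{-1/p}z^j(R/z)^{km}\big)_{j,k\geq0}
\]
is holomorphic on $|z|>R$, with values in $\ell^p$. A functional that annihilates $y(x)$ for $2R<x<3R$ annihilates every $y(z)$. Hence it annihilates the mean of $y$ over a circle centred at $0$. By the Hahn-Banach theorem, this mean lies in the closed span of the vectors $y(x)$, $2R<x<3R$. So there are finitely many $x_l\in(2R,3R)$ and $d_l\in\C$ such that
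\begin{equation}\label{eq:approxmoments}
\Big(\sum_{j\geq0}\frac1{j!}\Big|\sum_ld_lx_l^{j-km}-\mathbf 1_{\{j=km\}}\Big|^p\Big)^{1/p}\leq\frac\delta2R^{-km},\quad k\geq0 .
\end{equation}
Fix $\chi\in C_c^\infty(R,4R)$ equal to $1$ on $[2R,3R]$, and define
\[
P=X^m/c,\qquad \rho=\chi(X)\sum_ld_l\Pi_{x_l}.
\]
For large $n$, (i) holds with $C_p=2$ by Lemma \ref{lem:riesz}(i).

Put $\chi_k(x)=\chi(x)(c/x^m)^k$, so that $\rho P^{-k}=\sum_ld_l\chi_k(X)\Pi_{x_l}$. On $\supp\chi$, the function $c/x^m$ is bounded by a constant smaller than $\delta$. Hence $|\hat\chi_k(\xi)|\leq C'\delta^k/(1+\xi^2)$, with $C'$ independent of $k$. Fourier inversion, Lemma \ref{lem:riesz}(ii) and dominated convergence show that, for all large $n$,
\[
\Big\|\rho P^{-k}-\sum_ld_l\chi_k(x_l)\Pi_{x_l}\Big\|_{A_p}\leq\frac{\delta^{k+1}}2\quad\text{for every }k\geq0 .
\]
For $k=0$, we obtain (ii) from \eqref{eq:moments}, \eqref{eq:approxmoments} and $\Pi_0=1$. For $k\geq1$, the same two inequalities give
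\[
\Big\|\sum_ld_l\chi_k(x_l)\Pi_{x_l}\Big\|_{A_p}\leq\Big(\frac{(m!)^k}{(km)!}\Big)^{1/p}+\frac\delta2(cR^{-m})^k\leq\delta^{k-1}+\frac{\delta^{k+1}}2 .
\]
Here we used $(km)!/(m!)^k=\prod_{i=2}^k\binom{im}m\geq2^{m(k-1)}$. This proves (iii) with $C_p=2$.
\end{proof}

\section{Convolution equations on the half-line}\label{sec:equations}

In this section we show that an approximate solution of a system $f*g_j\equiv v_j$ is close to an exact solution with $g_j\in\cE$. The error is measured in the restriction to $(-\infty,0]$ of the Figà-Talamanca-Herz algebra \cite{FT}. This is the space $\cX$ of functions on $(-\infty,0]$ of the form
\[
u=\sum_{i\geq1}f_i*g_i,\qquad f_i\in L^q(\R),\quad g_i\in L^p(\R),\quad \sum_i\|f_i\|_q\|g_i\|_p<\infty .
\]
The norm $\|u\|_\cX$ is the infimum of the last sum, and it dominates the supremum norm. We have $\cE\subset\cX$, because $v\equiv\mathsf e*(v+v')$ for $v\in\cE$.

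Let $\cF$ be the class of functions $F=c\,\mathsf e+F_1$, where $c\neq0$, $F_1\in C_c^\infty(0,\infty)$, and $\hat F$ has no zeros on $\R$. Here
\[
\hat F(\xi)=\frac{c+(1+i\xi)\hat F_1(\xi)}{1+i\xi}.
\]
For a given $F_1$, almost every $c$ gives $F\in\cF$. Hence $\cF$ is dense in $L^q(\R_+)$. For $F\in\cF$ and $r\in\cS$, we denote by $F^{-1}r$ the Schwartz function with Fourier transform $\hat r/\hat F$. The reciprocal of the numerator above is a constant plus a Schwartz function, so
\begin{equation}\label{eq:inverse}
\|F^{-1}r\|_p\leq C_F\|r\|_{W^{1,p}(\R)} .
\end{equation}
We call a pair $(a,b)$ \emph{admissible} if $a\in C_c^\infty(\R)$, $\hat a$ has no zeros on $\R$, and $\hat b\in C_c^\infty(\R)\setminus\{0\}$.

\begin{lemma}\label{lem:decomp}
Let $E\in\cS$ with $\|E\|_\cX<\e$, and let $\eta>0$. Then $E\equiv\sum_ia_i*b_i+r$, where the sum is finite, the pairs $(a_i,b_i)$ are admissible, $\sum_i\|a_i\|_q\|b_i\|_p<\e$, $r\in\cS$ and $\|r\|_{W^{1,p}(\R)}<\eta$.
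\end{lemma}
\begin{proof}
Let $\mathcal B$ be the set of finite sums $\sum a_i*b_i$ with $a_i,\hat b_i\in C_c^\infty(\R)$ and $\sum\|a_i\|_q\|b_i\|_p<\e$. It is convex. It is stable under multiplication by $e^{i\theta x}$ and under convolution with smooth compactly supported probability densities. By the definition of $\cX$, there are $S_n\in\mathcal B$ converging uniformly on $\R$ to a function $\tilde E\equiv E$.

Choose a probability density $\kappa\in C_c^\infty(0,\infty)$ concentrated near $0$. Then choose a positive definite $\omega\in C_c^\infty(\R)$ with $\omega(0)=1$, dilated so that $r_1=E-\omega\cdot(\kappa*E)$ has $W^{1,p}$ norm less than $\eta/2$. The function $\omega\cdot(\kappa*S_n)$ is an average of the functions $e^{i\theta x}(\kappa*S_n)\in\mathcal B$ against a Schwartz probability density. So it lies in the $W^{1,p}$ closure of $\mathcal B$. The same is true of the limit $\omega\cdot(\kappa*\tilde E)\in C_c^\infty(\R)$.

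Take $S\in\mathcal B$ such that $r_2=\omega\cdot(\kappa*\tilde E)-S$ has $W^{1,p}$ norm less than $\eta/2$. Since $\kappa*\tilde E\equiv\kappa*E$, we have $E\equiv S+r_1+r_2$. Finally, discard the zero terms of $S$ and replace each $a_i$ by $e^{\sigma x}a_i$ with $\sigma$ real and small. The entire function $\hat a_i$ has countably many zeros, so a suitable $\sigma$ makes all the pairs admissible.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $F\in\cF$ and $U_1,\dots,U_d\in C_c^\infty(\R)$, and let $\Delta$ be an open disc with $0\notin\overline\Delta$. For all large $N$ one can choose $\lambda_N\in\Delta$ so that:
\begin{enumerate}[(i)]
\item $F_N:=F+\lambda_N\sum_{l=1}^d\tau_{lN}U_l$ belongs to $\cF$;
\item for every $G\in\cS$ there are $G^{[N]}\in\cS$ with $F_N*G^{[N]}\equiv F*G$ and $\|G^{[N]}-G\|_p\to0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $B_N=\sum_le^{-ilN\xi}\hat U_l/\hat F$ is in $\cS$, with $\|B_N\|_2=O(1)$ and $\|B_N'\|_1+\|B_N'\|_2=O(N)$. The curve $-B_N(\R)$ has length $O(N)$, so its $c/N$-neighbourhood has area $O(c)$. For a small fixed $c$, this neighbourhood does not cover $\{1/\lambda:\lambda\in\Delta\}$. Hence we can choose $\lambda_N\in\Delta$ with $|1+\lambda_NB_N|\geq c'/N$ on $\R$. Since $\hat F_N=\hat F(1+\lambda_NB_N)$, (i) follows.

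The function $(1+\lambda_NB_N)^{-1}-1$ has $W^{1,2}$ norm $O(N^3)$. So it is the Fourier transform of a function with $L^1$ norm $O(N^3)$. By \eqref{eq:inverse}, $\|F_N^{-1}r\|_p\leq CN^3\|r\|_{W^{1,p}}$.

Fix a smooth function $\omega$ equal to $1$ on $\R_-$ and to $0$ on $[1,\infty)$. Put $r_N=\omega\cdot((F_N-F)*G)$. Since $U_l*G\in\cS$, we have $\|r_N\|_{W^{1,p}}=O(N^{-4})$. Thus $G^{[N]}=G-F_N^{-1}r_N$ satisfies (ii).
\end{proof}

The next lemma removes one product exactly, and the costs of successive applications add up in the powers $q$ and $p$ of the norms.

\begin{lemma}\label{lem:remove}
Let $p\neq2$. Let $F\in\cF$ and $G_1,\dots,G_m\in\cS$, and let $(a,b)$ be admissible. Given $f\in L^q(\R)$, $g\in L^p(\R)$ and $\eta>0$, there are $\tilde F\in\cF$ and $\tilde G_1,\dots,\tilde G_m\in\cS$ such that:
\begin{enumerate}[(i)]
\item $\|\tilde F-f\|_q^q\leq\|F-f\|_q^q+(4C_p\|a\|_q)^q+\eta$;
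\item $\tilde F*\tilde G_1\equiv F*G_1-a*b$ and $\|\tilde G_1-g\|_p^p\leq\|G_1-g\|_p^p+(2C_p\|b\|_p)^p+\eta$;
\item $\tilde F*\tilde G_j\equiv F*G_j$ and $\|\tilde G_j-G_j\|_p\leq\eta$ for $j\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\Phi\in C^\infty(\T^n)$ and $L>0$, let $\Phi^L$ be the measure on $\R$ given by
\[
\Phi^L=\sum_{\nu\in\mathbb Z^n}\hat\Phi(\nu)\,\delta_{\nu_1L+\dots+\nu_nL^n}.
\]
Its Fourier transform is $\Phi(-L\xi,\dots,-L^n\xi)$. For $1<r<\infty$ and $u\in L^r(\R)$,
\begin{equation}\label{eq:spread}
\|u*\Phi^L\|_r\leq\|u\|_r\|\Phi\|_{A_1},\qquad \lim_{L\to\infty}\|u*\Phi^L\|_r=\|u\|_r\|\Phi\|_{A_r}.
\end{equation}
Indeed, the limit is clear for compactly supported $u$ and trigonometric polynomials $\Phi$, and the inequality extends it to the general case.

Take $h\in\cS$ with $\hat h=-\hat F/\hat a$ on $\supp\hat b$. Put $b_k=b*h^{*(k-1)}$, so that $\|b_k\|_p\leq\|b\|_p\|h\|_1^{k-1}$. Let $\delta\in(0,1)$ satisfy $2\delta\|h\|_1<1$, and let $P$ and $\rho$ be given by Proposition \ref{prop:poly}. Define
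\[
U=a*P^L,\qquad W=\big(F^{-1}(a*b)\big)*(1-\rho)^L,\qquad Q_k=b_k*(\rho P^{-k})^L,\quad k\geq1.
\]
Then $U\in C_c^\infty(\R)$ and $W,Q_k\in\cS$. Since $|P|\geq1/\delta$ on $\supp\rho$, the $C^n$ norm of $\rho P^{-k}$ is $O(k^n\delta^k)$, and hence so is its $A_1$ norm. We may therefore pass to the limit in $L$ term by term. By \eqref{eq:spread} and Proposition \ref{prop:poly},
\[
\limsup_{L\to\infty}\Big(\|W\|_p+\sum_{k\geq2}\|Q_k\|_p\Big)\leq\delta\|F^{-1}(a*b)\|_p+2C_p\delta\|b\|_p\|h\|_1 .
\]
Given $\eta'>0$, we fix first $\delta$ small and then $L$ large, so that
\begin{equation}\label{eq:sizes}
\|U\|_q\leq2C_p\|a\|_q,\qquad\|Q_1\|_p\leq2C_p\|b\|_p,\qquad\|W\|_p+\sum_{k\geq2}\|Q_k\|_p\leq\eta' .
\end{equation}

Apply Lemma \ref{lem:perturb} with $d=1$, $U_1=U$ and $\Delta\subset\{1<|\lambda|<2\}$. Let $Q=F_N^{-1}(a*b*\rho^L)$, and write $w=\lambda_Ne^{-iN\xi}$. Evaluating $P$ and $\rho$ at $(-L\xi,\dots,-L^n\xi)$, we have
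\[
\hat Q=\frac{\hat a\,\hat b\,\rho}{\hat F+w\hat aP}=\hat b\,\rho\sum_{k\geq1}\frac{\hat h^{k-1}}{(wP)^k}.
\]
The series converges because $|\hat h/(wP)|\leq\delta\|h\|_1<1/2$ on the support of $\rho$. Therefore
\[
Q=\sum_{k\geq1}\lambda_N^{-k}\tau_{-kN}Q_k .
\]

We now define
\[
\tilde F=F_N,\qquad\tilde G_1=(G_1-W)^{[N]}-Q,\qquad\tilde G_j=G_j^{[N]},\quad j\geq2 .
\]
Then (iii) holds for large $N$, and
\[
\tilde F*\tilde G_1\equiv F*G_1-a*b*(1-\rho)^L-a*b*\rho^L=F*G_1-a*b .
\]
Moreover, $\tilde F=F+\lambda_N\tau_NU$, and $\|\tilde G_1-G_1+\lambda_N^{-1}\tau_{-N}Q_1\|_p\leq\eta'+o(1)$ by \eqref{eq:sizes}. For fixed $u,v\in L^r(\R)$ and bounded $c_N$, one has
\[
\|u+c_N\tau_{\pm N}v\|_r^r=\|u\|_r^r+|c_N|^r\|v\|_r^r+o(1).
\]
The estimates in (i) and (ii) follow when $\eta'$ is small and $N$ is large.
\end{proof}

\begin{theorem}\label{th:solve}
Let $1<p<\infty$. There is a constant $C$, depending only on $p$, with the following property. Let $f\in L^q(\R_+)$, $g_1,\dots,g_m\in L^p(\R_-)$ and $v_1,\dots,v_m\in\cE$ satisfy $\|f*g_j-v_j\|_\cX<\e$ for all $j$. Then there are $F\in L^q(\R_+)$ and $G_1,\dots,G_m\in\cE$ such that
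\[
F*G_j\equiv v_j,\qquad\|F-f\|_q\leq C(m\e)^{1/q},\qquad\|G_j-g_j\|_{L^p(\R_-)}\leq C\e^{1/p}.
\]
\end{theorem}
\begin{proof}
It suffices to find $F\in\cF$ and $G_j\in\cS$ with these properties. Indeed, write $F=c\,\mathsf e+F_1$ and $\mu=(1+\partial)F=c\delta_0+F_1+F_1'$. Choose a non-zero polynomial $\pi$ with $\pi(\partial)v_j=0$. Then $\mu*\pi(\partial)G_j\equiv0$. By Lemma \ref{lem:kernel}, $G_j$ solves a homogeneous differential equation with constant coefficients on $\R_-$. Since it belongs to $L^p$, its restriction to $\R_-$ is in $\cE$.

Choose $F_0\in\cF$ and $H_j\in\cS$ so close to $f$ and $g_j$ that
\begin{equation}\label{eq:start}
\|F_0-f\|_q^q<\e,\qquad\|H_j-g_j\|_p^p<\e
\end{equation}
and $\|F_0*H_j-v_j\|_\cX<\e$. Each $v_j$ is the restriction of a Schwartz function. So Lemma \ref{lem:decomp} gives $F_0*H_j-v_j\equiv S_j+r_j$. Here $S_j=\sum_ia_{ij}*b_{ij}$ is a finite sum over admissible pairs with $\sum_i\|a_{ij}\|_q\|b_{ij}\|_p<\e$, and $r_j$ is as small as we wish. Replace $H_j$ by $H_j-F_0^{-1}r_j$. By \eqref{eq:inverse} we may assume that \eqref{eq:start} still holds, and now
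\[
F_0*H_j\equiv v_j+S_j,\quad 1\leq j\leq m .
\]

Suppose that $p\neq2$. Rescale each pair so that $\|a_{ij}\|_q^q=\|b_{ij}\|_p^p=\|a_{ij}\|_q\|b_{ij}\|_p$. Remove the finitely many products one after another by Lemma \ref{lem:remove}. When a product of $S_j$ is removed, the index $j$ plays the role of $1$ and $g=g_j$. If $\eta$ is small enough at each step, we end with $F*G_j\equiv v_j$ and
\[
\|F-f\|_q^q\leq2\e+(4C_p)^qm\e,\qquad\|G_j-g_j\|_p^p\leq2\e+(2C_p)^p\e .
\]

Suppose that $p=2$. Then $\|\hat S_j\|_1\leq2\pi\e$. Let $I$ be a compact interval containing the supports of all the $\hat S_j$. On $I$, put
\[
\gamma=\frac\e{|I|}+\sum_j|\hat S_j|,\qquad\varrho=(|\hat F_0|^2+\gamma)^{1/2},\qquad\beta=\hat F_0/\varrho .
\]
Since $\max_I|\beta|<1$, the expansion
\[
\varrho\,\frac{\beta+w}{1+\bar\beta w}=\hat F_0+\sum_{l\geq1}c_lw^l,\qquad c_l=\varrho(1-|\beta|^2)(-\bar\beta)^{l-1},
\]
converges uniformly for $\xi\in I$ and $|w|=1$. Its sum has modulus $\varrho$. Also $\sum_l|c_l|^2=\gamma$, and $\int_I\gamma<4\pi m\e$.

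We truncate the series, and approximate each remaining $c_l$ uniformly on $I$ by the Fourier transform of a test function whose transform has little $L^2$ mass outside $I$. This gives $U_1,\dots,U_d\in C_c^\infty(\R)$ with $\sum_l\|U_l\|_2^2\leq2m\e$, and a disc $\Delta$ with centre $1$ and radius less than $1$, such that
\[
\Big|\hat F_0+\lambda\sum_l\hat U_lw^l\Big|\geq\frac\varrho2\quad\text{for }\xi\in I,\ |w|=1,\ \lambda\in\Delta .
\]
Apply Lemma \ref{lem:perturb} to $F_0$, and put $F=F_N$ and $G_j=H_j^{[N]}-F_N^{-1}S_j$. Then $F*G_j\equiv v_j$. For large $N$ we have $\|F-F_0\|_2^2\leq8m\e$. Finally, $\|F_N^{-1}S_j\|_2^2\leq\frac2\pi\int_I|\hat S_j|^2/\gamma\leq4\e$.
\end{proof}

\section{The algebra generated by the Cesàro-Hardy operator of order $\alpha$}\label{sec:algebra}

In this section we study the annihilator of the powers of $K_\alpha$,
\[
\cN_\alpha=\{u\in\cX:(k_\alpha^{*n}*u)(0)=0\text{ for all }n\geq0\},
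\]
where $k_\alpha^{*0}=\delta_0$. For $f\in L^q(\R_+)$ and $g\in L^p(\R_-)$, we have $f*g\in\cN_\alpha$ if and only if $\langle f,K_\alpha^ng\rangle=0$ for all $n\geq0$. The argument for the first item below is in the spirit of \cite{NSS}.

\begin{proposition}\label{prop:generator}
Let $\re\alpha>0$.
\begin{enumerate}[(i)]
\item If $\varphi_\alpha$ is injective on $\Cp$, then the powers $k_\alpha^{*n}$, $n\geq1$, span a dense subspace of $L^1(\R_+)$. In particular, $\cN_\alpha=\{0\}$.
\item Otherwise, some $M\in\lat K_\alpha$ is not invariant under all the $\tau_t$, $t>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Setting $\varphi_\alpha(\infty)=0$, we obtain a homeomorphism from $\Cp\cup\{\infty\}$ onto a closed Jordan domain. Let $f\in C_c^\infty(0,\infty)$. By Lemma \ref{lem:symbol}(i), $(\LL f)'/\varphi_\alpha'$ is holomorphic on $\C_+$ and continuous on $\Cp\cup\{\infty\}$. By Mergelyan's theorem there are polynomials $\pi_n$ with $\pi_n(0)=0$ such that $\pi_n'\circ\varphi_\alpha\to(\LL f)'/\varphi_\alpha'$ uniformly. Since $\varphi_\alpha'\in H^1(\C_+)$, it follows that $(\pi_n\circ\varphi_\alpha-\LL f)'\to0$ in $H^1(\C_+)$. Hardy's inequality for the half-plane \cite[Chapter 11]{Dur} gives $\|w\|_1\leq C\|(\LL w)'\|_{H^1}$ for $w\in L^1(\R_+)$. Hence $\pi_n(k_\alpha)\to f$ in $L^1(\R_+)$.

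(ii) Let $\varphi_\alpha(z_1)=\varphi_\alpha(z_2)$ with $z_1\neq z_2$ in $\Cp$. Integrating along the segment, define
\[
g=\int_{z_1}^{z_2}(1+z)\varphi_\alpha'(z)e_z\,dz .
\]
An integration by parts gives $|g(x)|\leq C/(1+|x|)$, so $g\in L^p(\R_-)$. For $n\geq0$ and $t\geq0$,
\[
\langle\mathsf e,K_\alpha^ng\rangle=\int_{z_1}^{z_2}\varphi_\alpha^n\varphi_\alpha'\,dz=0,\qquad\langle\mathsf e,\tau_tg\rangle=\int_{z_1}^{z_2}e^{-tz}\varphi_\alpha'(z)\,dz .
\]
The last integral is an entire function of $t$. It is not identically zero, since otherwise all the moments of $\varphi_\alpha'$ on the segment would vanish. So the closed span of the vectors $K_\alpha^ng$ does not contain every $\tau_tg$.
\end{proof}

\begin{proposition}\label{prop:dense}
Suppose that $p\geq2$ or that $\alpha$ is real. Then $\cN_\alpha\cap\cE$ is dense in $\cN_\alpha$ for the norm of $\cX$.
\end{proposition}
\begin{proof}
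If $|\alpha-1|\leq1$, then $\cN_\alpha=\{0\}$ by Lemma \ref{lem:symbol}(iii) and Proposition \ref{prop:generator}. So let $|\alpha-1|>1$. In this case $\re\Theta_\alpha'>0$ on $\Cp$, by Lemma \ref{lem:symbol}(ii).

We first describe the bounded functionals $\Lambda$ on $\cX$. The formula $\Lambda(f*g)=(f*\mathsf Hg)(0)$ defines a bounded operator $\mathsf H$ on $L^p(\R)$ that commutes with translations. If $f$ and $g$ are supported in $\R_+$, then $f*g\equiv0$. Hence $\mathsf H$ preserves the functions supported in $\R_+$. By the Paley-Wiener theorem, $\mathsf H$ is the Fourier multiplier $h(i\xi)$ for some $h\in H^\infty(\C_+)$.

For $z\in\C_+$, the function $(h(\zeta)-h(z))/(z-\zeta)$ is in $H^2(\C_+)$, so $\mathsf He_z\equiv h(z)e_z$. Since $e_z\equiv(1+z)\mathsf e*e_z$, we get $\Lambda(e_z)=h(z)$. In particular, $\Lambda=0$ if it annihilates every $e_z$. Thus these functions span a dense subspace of $\cX$.

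Now assume that $\Lambda$ annihilates $\cN_\alpha\cap\cE$. By the Hahn-Banach theorem, we only need to show that it annihilates $\cN_\alpha$. If $\varphi_\alpha(z_1)=\varphi_\alpha(z_2)$ with $z_1,z_2\in\C_+$, then $e_{z_1}-e_{z_2}\in\cN_\alpha$, so $h(z_1)=h(z_2)$. Hence $h=H\circ\varphi_\alpha$, with $H$ bounded and holomorphic on $\varphi_\alpha(\C_+)$. By Lemma \ref{lem:symbol}(iv), the set $\Omega=\varphi_\alpha(\C_+)\cup\{0\}$ is open, and $H$ extends holomorphically to it.

The vector field $1/\Theta_\alpha'$ has positive real part and at most linear growth on $\Cp$. So its flow $Z_t$ is defined for all $t\geq0$, and it maps $\Cp$ into $\C_+$ for $t>0$. We have $\Theta_\alpha\circ Z_t=\Theta_\alpha+t$, and therefore $\varphi_\alpha\circ Z_t=e^{-\alpha t}\varphi_\alpha$. Consequently, the spectrum $\sigma=\varphi_\alpha(\Cp)\cup\{0\}$ of $k_\alpha$ in $\cA$ satisfies $e^{-\alpha t}\sigma\subset\Omega\subset\sigma$ for $t>0$.

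It follows that $\C\setminus\sigma$ is connected, and that $H_t(\zeta)=H(e^{-\alpha t}\zeta)$ is holomorphic near $\sigma$. By Runge's theorem, $\mu_t=H_t(k_\alpha)$ is a limit in $\cA$ of polynomials in $k_\alpha$. So the functional $\Lambda_t(u)=(\mu_t*u)(0)$ annihilates $\cN_\alpha$. Moreover, $\Lambda_t(e_z)=h(Z_t(z))\to\Lambda(e_z)$ as $t\to0$. It remains to show that the functionals $\Lambda_t$, $0<t\leq1$, are uniformly bounded on $\cX$, since then $\Lambda_t\to\Lambda$ pointwise.

For this it suffices to bound the $L^p$ multiplier norm of
\[
m_t(\xi)=H_t(\varphi_\alpha(i\xi))=h(Z_t(i\xi)).
\]
We use Stechkin's theorem: the multiplier norm of a function on $\R$ is at most a constant times the sum of its supremum and its total variation, see \cite{EG}. Choose $r>0$ such that $\Omega$ contains the disc $|\zeta|<2r$. Choose $\chi\in C_c^\infty(\R)$ such that $|\varphi_\alpha(i\xi)|\leq r$ on $\supp(1-\chi)$. Since $\varphi_\alpha'$ is integrable on $i\R$, the functions $(1-\chi)m_t$ are uniformly bounded and have uniformly bounded variation.

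On $\supp\chi$, write
\[
Z_t(i\xi)=i\xi+tv_t(\xi),\qquad v_t(\xi)=\int_0^1\frac{ds}{\Theta_\alpha'(Z_{st}(i\xi))}.
\]
There $v_t$ and its derivative in $\xi$ are bounded, and $\re v_t$ is bounded below by a positive constant, uniformly for $0<t\leq1$. Poisson's formula gives
\[
\chi(\xi)m_t(\xi)=\frac1\pi\int_\R h\big(i(\xi+ty)\big)\,\frac{\chi(\xi)\re v_t(\xi)}{(\re v_t(\xi))^2+(y-\im v_t(\xi))^2}\,dy .
\]
As a function of $\xi$, the first factor has multiplier norm $\|\mathsf H\|$. The second has multiplier norm at most $C/(1+y^2)$, by Stechkin's theorem. Integrating in $y$ finishes the proof.
\end{proof}

\section{Closed invariant subspaces for the Cesàro-Hardy operators}\label{sec:lattice}

We now combine the last two sections. Note that a limit of subspaces invariant under a bounded operator is again invariant under it. The diagonal selection in the next proof is similar to \cite[Lemma 1]{Shi}.

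\begin{proposition}\label{prop:limit}
If $\cN_\alpha\cap\cE$ is dense in $\cN_\alpha$, then every $M\in\lat K_\alpha$ is the limit of a sequence of finite-dimensional subspaces $E_n\in\lat K_\alpha$ contained in $\cE$.
\end{proposition}
\begin{proof}
Let $(g_j)$ be a dense sequence in $M$. Let $(f_n)$ be a sequence in $M^\perp\subset L^q(\R_+)$ in which every element of a countable dense subset of $M^\perp$ occurs infinitely often. Each $f_n*g_j$ belongs to $\cN_\alpha$, so it can be approximated in $\cX$ by elements of $\cN_\alpha\cap\cE$. For each $n$, Theorem \ref{th:solve} gives $F_n\in L^q(\R_+)$ and $G_{n1},\dots,G_{nn}\in\cE$ with
\[
F_n*G_{nj}\in\cN_\alpha,\qquad\|F_n-f_n\|_q<1/n,\qquad\|G_{nj}-g_j\|_p<1/n .
\]
Let $E_n$ be the span of the vectors $K_\alpha^lG_{nj}$, with $l\geq0$ and $j\leq n$. The operator $K_\alpha$ preserves each space $\spn\{x^je_z:j<d\}$. Hence $E_n$ is a finite-dimensional invariant subspace contained in $\cE$. It is annihilated by $F_n$.

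Since $\dist(g_j,E_n)\to0$ for every $j$, the limit of $(E_n)$ contains $M$. Conversely, let $h_n\in E_n$ converge to $h$. Then $|\langle f_n,h_n\rangle|\leq\|h_n\|_p/n\to0$. So $h$ is annihilated by a dense subset of $M^\perp$, and $h\in M$.
\end{proof}

\begin{theorem}\label{th:main}
Let $1<p<\infty$, and let $M$ be a closed subspace of $L^p[0,1]$. The following are equivalent:
\begin{enumerate}[(i)]
\item $M\in\lat\CC$;
\item $M$ is a monomial space;
\item $M\in\bigcap_{t>0}\lat T(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Monomials are eigenfunctions of every $T(t)$, so (ii) implies (iii). The subordination formula shows that (iii) implies (i).

Assume (i). The symbol $\varphi_1(z)=1/(z+1/q)$ is injective, so $\cN_1=\{0\}$. By Proposition \ref{prop:limit}, $JM$ is the limit of finite-dimensional subspaces $E_n\in\lat K_1$ contained in $\cE$. On $\cE$ the operator $K_1$ is the inverse of $\partial+1/q$. Hence $E_n$ is invariant under $\partial$, and it has a basis of the form $\{x^je_{z_l}:0\leq j<d_l\}$.

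For small $\eta>0$, let $E_n'$ be the span of the functions $e_{z_l+j\eta}$, $0\leq j<d_l$. As $\eta\to0$, the divided differences of these functions converge in $L^p(\R_-)$ to $x^je_{z_l}/j!$. So we can choose $\eta$ such that some isomorphism $V_n:E_n\to E_n'$ satisfies $\|V_ng-g\|_p\leq\|g\|_p/(n+1)$. Then $(E_n')$ and $(E_n)$ have the same limit, and each $J^{-1}E_n'$ is a finite monomial space.
\end{proof}

\begin{remark}
The range of $p$ cannot be enlarged. The operator $\CC$ is unbounded on $L^1[0,1]$. The space $L^\infty[0,1]$ is not a monomial space, because a uniform limit of combinations of monomials is continuous on $(0,1]$.
\end{remark}

\begin{theorem}\label{th:order}
Let $1<p<\infty$ and $\re\alpha>0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\lat\Ca$ is the set of monomial spaces of $L^p[0,1]$;
\item $\Ca$ and $\CC$ generate the same norm-closed algebra of operators on $L^p[0,1]$;
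\item $\varphi_\alpha$ is injective on $\Cp$.
\end{enumerate}
If $p\geq2$ or $\alpha$ is real, these conditions hold if and only if $|\alpha-1|\leq1$. In particular, for real $\alpha$ they hold exactly when $0<\alpha\leq2$.
\end{theorem}
\begin{proof}
Assume (iii). By Proposition \ref{prop:generator}(i), both $k_\alpha$ and $k_1$ generate $L^1(\R_+)$, which gives (ii). If (ii) holds, then $\lat\Ca=\lat\CC$, and (i) follows from Theorem \ref{th:main}. If (iii) fails, Proposition \ref{prop:generator}(ii) gives an element of $\lat\Ca$ that is not a monomial space. The last assertions are Lemma \ref{lem:symbol}(iii) and (iv).
\end{proof}

\begin{example}
We have $\CC_3s^\lambda=6s^\lambda/((\lambda+1)(\lambda+2)(\lambda+3))$, and the eigenvalue is $-1/10$ for $\lambda=\pm i\sqrt{11}$. So, for every $p$, the function $\cos(\sqrt{11}\log s)$ spans an invariant subspace of $\CC_3$ which is not a monomial space.
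\end{example}

Theorem \ref{th:fine}(i) shows that the finite-dimensional invariant subspaces of $\Ca$ consist of combinations of the functions $s^\lambda\log^js$. Our last result says when they determine the whole lattice for every order.

\begin{theorem}\label{th:synthesis}
Let $1<p<\infty$.
\begin{enumerate}[(i)]
\item Let $\re\alpha>0$, and suppose that $p\geq2$ or that $\alpha$ is real. Then a closed subspace of $L^p[0,1]$ is invariant under $\Ca$ if and only if it is a limit of finite-dimensional invariant subspaces of $\Ca$.
\item If $p<2$, there is a non-real $\alpha$ with $|\alpha-1|<1$ such that some element of $\lat\Ca$ is not such a limit.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (i) follows from Propositions \ref{prop:dense} and \ref{prop:limit}.

For (ii), take $\alpha$ as in Lemma \ref{lem:touch}. A finite-dimensional $E\in\lat K_\alpha$ is the sum of its intersections with the spaces $\ker(\lambda-K_\alpha)^n$. Since $\varphi_\alpha$ is injective on $\C_+$, Theorem \ref{th:fine}(i) shows that each non-zero space of this kind is $\spn\{x^je_z:j<n\}$ for a single $z$. On it, $K_\alpha$ acts as one Jordan block, because $\varphi_\alpha'(z)\neq0$. The invariant subspaces of this block are the spaces $\spn\{x^je_z:j<d\}$, which are invariant under every $\tau_t$.

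Hence every limit of finite-dimensional invariant subspaces of $K_\alpha$ is invariant under every $\tau_t$. But $\varphi_\alpha$ is not injective on $\Cp$, so Proposition \ref{prop:generator}(ii) gives an element of $\lat K_\alpha$ without this property. By (i), $\alpha$ is not real.
\end{proof}

\begin{remark}
For $p<2$ and non-real $\alpha$, Theorem \ref{th:order} still decides when the invariant subspaces of $\Ca$ are the monomial spaces. We have not determined the exact set of such $\alpha$ for which the conclusion of Theorem \ref{th:synthesis}(i) holds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMM} L. Abadías, A. Mahillo and P. J. Miana, \emph{Cesàro-Hardy operators on $L^p[0,1]$: fine spectrum, weighted Koopman semigroups, and invariant subspaces}, J. London Math. Soc. (2) \textbf{114} (2026), no. 6, e70779; arXiv:2604.20408.

\bibitem{AB} E. Abakumov and A. Borichev, \emph{Shift invariant subspaces with arbitrary indices in $\ell^p$ spaces}, J. Funct. Anal. \textbf{188} (2002), 1--26.

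\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Beurling's theorem for the Hardy operator on $L^2[0,1]$}, Acta Sci. Math. (Szeged) \textbf{89} (2023); arXiv:2206.03462.

\bibitem{BGRS} A. Belli, U. Gul, W. T. Ross and A. G. Siskakis, \emph{Crescents and the real variable Cesàro operator}, arXiv:2606.08600.

\bibitem{BHS} A. Brown, P. R. Halmos and A. L. Shields, \emph{Cesàro operators}, Acta Sci. Math. (Szeged) \textbf{26} (1965), 125--137.

\bibitem{Bro} S. W. Brown, \emph{Some invariant subspaces for subnormal operators}, Integral Equations Operator Theory \textbf{1} (1978), 310--333.

\bibitem{DSS} R. G. Douglas, H. S. Shapiro and A. L. Shields, \emph{Cyclic vectors and invariant subspaces for the backward shift operator}, Ann. Inst. Fourier \textbf{20} (1970), 37--76.

\bibitem{Dur} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{EG} R. E. Edwards and G. I. Gaudry, \emph{Littlewood-Paley and multiplier theory}, Springer, 1977.

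\bibitem{FT} A. Figà-Talamanca, \emph{Translation invariant operators in $L^p$}, Duke Math. J. \textbf{32} (1965), 495--501.

\bibitem{Kre} M. G. Krein, \emph{Integral equations on a half-line with kernel depending upon the difference of the arguments}, Amer. Math. Soc. Transl. (2) \textbf{22} (1962), 163--288.

\bibitem{Lei} G. Leibowitz, \emph{Spectra of finite range Cesàro operators}, Acta Sci. Math. (Szeged) \textbf{35} (1973), 27--29.

\bibitem{LO} N. Lev and A. Olevskii, \emph{Wiener's `closure of translates' problem and Piatetski-Shapiro's uniqueness phenomenon}, Ann. of Math. (2) \textbf{174} (2011), 519--541.

\bibitem{LLZ} Z. Lin, Y. Lu and C. Zu, \emph{Weak approximate spectral synthesis in radial weighted Bergman spaces and hyponormal weighted shifts}, arXiv:2611.39403.

\bibitem{NSS} D. J. Newman, J. T. Schwartz and H. S. Shapiro, \emph{On generators of the Banach algebras $l_1$ and $L_1(0,\infty)$}, Trans. Amer. Math. Soc. \textbf{107} (1963), 466--484.

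\bibitem{Nik} N. K. Nikolski, \emph{Two problems on spectral synthesis}, Zap. Nauchn. Sem. LOMI \textbf{81} (1978).

\bibitem{Roy} W. C. Royster, \emph{On the univalence of a certain integral}, Michigan Math. J. \textbf{12} (1965), 385--387.

\bibitem{Sar} D. Sarason, \emph{Weak-star generators of $H^\infty$}, Pacific J. Math. \textbf{17} (1966), 519--528.

\bibitem{Shi} S. M. Shimorin, \emph{Approximate spectral synthesis in the Bergman space}, Duke Math. J. \textbf{101} (2000), 1--39.

\end{thebibliography}

\end{document}
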